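\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\simto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tcof}{tcof}

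\title{Equivariant algebraic $\K$-theory and Artin $L$-functions, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elmanto and Zhang expressed norms of special values of Artin $L$-functions of finite, function, and totally real number fields as ratios of orders of equivariant algebraic $\K$-groups. We give a short proof of their theorem. The spectra in question are iterated cofibers of pullback maps, one for each prime dividing the order of a character. Each of these maps is injective on odd homotopy groups, because its kernel vanishes after inverting either of two coprime integers. The theorem then follows from the classical formula for zeta functions by counting orders in a six-term exact sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The class number formula reads arithmetic information off a Dedekind zeta function at $s=0$. Birch and Tate, and then Lichtenbaum \cite{Li}, predicted similar formulas at negative integers, with higher algebraic $\K$-groups in place of the class group and the units. For a totally real field $F$ with $r_1(F)$ real embeddings, the formula is
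\begin{equation}\label{eq:classical}
\zeta_F(1-2n)=\bigl((-1)^n\cdot 2\bigr)^{r_1(F)}\cdot\frac{\#\K_{4n-2}(\Ocal_F)}{\#\K_{4n-1}(\Ocal_F)},\qquad n\ge1.
\end{equation}
By work of Wiles, Rost--Voevodsky, Rognes--Weibel and Kolster, it holds up to a power of $2$, and it holds exactly when $F$ is abelian over $\Q$; see \cite[Theorems VI.8.8 and VI.9.12]{We}. Together with its analogues for finite fields and for curves, it is known as the classical \textbf{Quillen--Lichtenbaum Conjecture}. Elmanto and Zhang \cite{EZ} extended these formulas from zeta functions to Artin $L$-functions, by giving $\K$-theory coefficients in an equivariant Moore spectrum.

\subsection{What is done in this paper}
We give a simpler proof of the main theorem of \cite{EZ}. The model is the sign character $\sigma$ of $\F_{q^2}/\F_q$. Here $\K$-theory with coefficients is the cofiber of $\K(\F_q)\to\K(\F_{q^2})$. This map is injective on homotopy groups, so in degree $2k-1$ the cofiber has a group of order
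\[
\frac{q^{2k}-1}{q^k-1}=1+q^k=L(\F_q,\sigma,-k)^{-1}.
\]
We show that the general case is an iteration of this computation.

Throughout, $G$ is a finite group and $Y\to X=Y/G$ is one of the following.
\begin{enumerate}
\item The map of spectra of a $G$-Galois extension of finite fields, with $X=\Spec\F_q$.
\item A finite map of integral, normal, affine curves over $\F_q$ which is $G$-Galois on function fields.
\item The map $\Spec\Ocal_{F'}\to\Spec\Ocal_F$ of a $G$-Galois extension $F'/F$ of totally real number fields.
\end{enumerate}
Any ramification is allowed in (2) and (3).

Let $\chi\colon H\to\CC^\times$ be a character of a subgroup $H\le G$, with image $C_m=\prod_{p^\nu\| m}C_{p^\nu}$. Its \textbf{equivariant Moore spectrum} \cite[Construction 5.4]{EZ} is the $H$-spectrum
\begin{equation}\label{eq:moore}
\M(\chi)=\D\bigotimes_{p^\nu\| m}\fib\bigl(\Sigma^\infty_+C_{p^\nu}\longrightarrow\Sigma^\infty_+(C_{p^\nu}/C_p)\bigr),
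\end{equation}
where $H$ acts on the finite sets through the inverse of $\chi$, and $\D$ is the Spanier--Whitehead dual.

Let $E$ be a number field and $\rho\colon G\to\mathrm{GL}_N(\Ocal_E)$ a representation. Write $V_\rho=\rho\otimes\Q$ for $E^N$ regarded as a $\Q[G]$-module. We assume given a decomposition as on the left below, and define $\M(\rho)$ as on the right:
\begin{equation}\label{eq:rho}
V_\rho\cong\bigoplus_i\Ind_{H_i}^G\Q(\chi_i),\qquad\qquad \M(\rho)=\bigoplus_i\Ind_{H_i}^G\M(\chi_i).
\end{equation}
Such a decomposition always exists when $G$ is cyclic. In \cite{EZ}, $\rho$ is a sum of representations induced from characters $\chi$ with values in $E$. Listing each $\chi$ exactly $[E:\Q(\chi)]$ times gives \eqref{eq:rho}, and $\M(\rho)$ is then the spectrum used there.

\begin{theorem}[Main Theorem; Elmanto--Zhang {\cite[Theorem 1.3]{EZ}}]\label{thm:main}
Let $\rho$ and $\M(\rho)$ be as in \eqref{eq:rho}.
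\begin{enumerate}
\item (Finite fields) For $k\ge1$,
\[
\Norm_{E/\Q}L(X,\rho,-k)=(-1)^{\dim_\Q V_\rho^G}\cdot
\frac{\#\pi^G_{2k}(\K(Y)\otimes\M(\rho))}{\#\pi^G_{2k-1}(\K(Y)\otimes\M(\rho))}.
\]
For a character $\chi$ of $G$,
\[
\pi^G_{2k-1}(\K(Y)\otimes\M(\chi))\cong\Z/\Norm_{\Q(\chi)/\Q}L(X,\chi,-k)^{-1}\cong\Z[\chi]/L(X,\chi,-k)^{-1}.
\]
The groups in all other degrees vanish, except that $\pi_0^G=\K_0(\F_q)=\Z$ when $\chi$ is trivial.
\item (Function fields) For $k\ge2$,
\[
\Norm_{E/\Q}L(X,\rho,1-k)=(-1)^{\dim_\Q[(\K_1(Y)\oplus\Z)\otimes V_\rho]^G}\cdot
\frac{\#\pi^G_{2k-2}(\K(Y)\otimes\M(\rho))}{\#\pi^G_{2k-1}(\K(Y)\otimes\M(\rho))}.
\]
\item (Totally real number fields) For $n\ge1$, the equality
\[
\Norm_{E/\Q}L(X,\rho,1-2n)=\bigl((-1)^n\cdot2\bigr)^{r_1(F)\dim_\Q V_\rho}\cdot
\frac{\#\pi^G_{4n-2}(\K(Y)\otimes\M(\rho))}{\#\pi^G_{4n-1}(\K(Y)\otimes\M(\rho))}
\]
holds exactly if $F'$ is abelian over $\Q$, and up to a power of $2$ in general.
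\end{enumerate}
\end{theorem}

\begin{remark}[Equivariant $\K$-groups]
The groups in the theorem depend only on the spectra $\K(Y/J)$, for $J\le G$, and on the pullback maps between them. Lemma~\ref{lem:cube} describes them in these terms, and Remark~\ref{rem:ramified} explains why this description should be the definition when the cover is ramified.
\end{remark}

\begin{remark}[The prime $2$]
The proof loses no powers of $2$: part (3) is exact whenever \eqref{eq:classical} is exact for the fields between $F$ and $F'$. A recent preprint of Chen \cite[Theorem 2.1]{Ch} deduces the exact formula \eqref{eq:classical} for all totally real fields from work of Kurihara. With that input, the abelian hypothesis can be dropped. Nothing below relies on it.
\end{remark}

\subsection{Outline of proof}
For a cover $Z$ with an action of a cyclic group $C_d$ of squarefree order, we consider spectra $T_d(Z)$ given recursively by
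\[
T_1(Z)=\K(Z),\qquad T_{dp}(Z)=\operatorname{cofib}\bigl(T_d(Z/C_p)\longrightarrow T_d(Z)\bigr)\quad\text{for a prime }p\nmid d.
\]
The spectrum $(\K(Y)\otimes\M(\rho))^G$ is a sum of these.

\subsubsection*{Step I: Injectivity}
The map $T_d(Z/C_p)\to T_d(Z)$ is injective on odd homotopy groups (Proposition~\ref{prop:key}). Indeed, after inverting $p$ it is the inclusion of the $C_p$-invariants. After inverting $d$ it is a direct summand of $\K_*(Z/C_p)[1/d]\to\K_*(Z)[1/d]$, which is injective in odd degrees. Since $p$ and $d$ are coprime, the kernel is zero.

\subsubsection*{Step II: Counting}
The long exact sequence of the cofiber therefore breaks into pieces with six terms. So the ratio of orders for $T_{dp}(Z)$ is the ratio for $T_d(Z)$ divided by the ratio for $T_d(Z/C_p)$. Norms of $L$-values obey the same recursion, and the case $d=1$ is the classical formula.

\subsection{Related work}
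The closest work is \cite{EZ}. The theorem is theirs, as is the idea of comparing the cells of $\M(\chi)$ with a M\"obius product of zeta values. The Moore spectra come from Zhang's thesis \cite[\S3.3]{Zh}, following a suggestion of Rezk. A cofiber sequence that splits off one prime also appears in the proof of \cite[Proposition 5.14]{EZ}, where it is used after $p$-completion to bound Bredon cohomology.

The proof in \cite{EZ} runs the equivariant Atiyah--Hirzebruch spectral sequence. To show that it collapses, it computes the Bredon cohomology of the Moore spectra, using \v{C}ech complexes, a Mackey functor structure on $\K$-theory, and integral Galois descent for odd $\K$-groups. For totally real fields, that descent statement takes a case analysis modulo $8$. Step I replaces all of this. It needs only that pullback on odd $\K$-groups is \emph{injective}, with no information on the image. For totally real fields we obtain injectivity from Lemma~\ref{lem:real}, whose method, comparison with $\R$, is that of Rognes and Weibel \cite{RW}. Both proofs start from the classical formulas for zeta functions.

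For finite fields, Chan and Vogeli \cite{CV} have since computed all the $RO(G)$-graded equivariant $\K$-groups, by means of the Tate square.

\subsection*{Notation and convention}
\begin{itemize}
\item $C_m\subset\CC^\times$ is the cyclic group of order $m$, $\Phi_m$ is the $m$-th cyclotomic polynomial, and $\mu$ is the M\"obius function.
\item For a character $\chi\colon H\to\CC^\times$ of order $m$, the rings $\Z[\chi]\subset\Q(\chi)$ are generated by its values, and $H$ acts on them through $\chi$. For $e\mid m$ we put $H_e=\{g\in H:\chi(g)\in C_e\}$.
\item An \textbf{intermediate cover} is a quotient $Z=Y/J$ with $J\le G$. Actions on intermediate covers are understood to be faithful and over $X$. By Galois theory, the quotient by such an action is again an intermediate cover.
\end{itemize}

\section{Zeta and $L$-functions}

The \textbf{Artin $L$-function} of a complex representation $V$ of $G$ is the meromorphic continuation of
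\[
L(X,V,s)=\prod_{x}\det\bigl(1-\#\kappa(x)^{-s}\,\mathrm{Fr}_x\mid V^{I_x}\bigr)^{-1}.
\]
Here $x$ runs over the closed points of $X$, with residue field $\kappa(x)$, inertia group $I_x$ and Frobenius $\mathrm{Fr}_x$. A rational representation is first complexified. The $L$-function takes direct sums to products, and $L(X,\Q[G/J],s)=\zeta(Y/J,s)$; see \cite{Se}.

At a negative integer $s$, the value $L(X,\rho,s)$ is finite and lies in $E$, and $L(X,\tau\circ\rho,s)=\tau L(X,\rho,s)$ for every embedding $\tau\colon E\to\CC$. For number fields this is \cite[Theorem 1.2]{CL}. Over $\F_q$ it holds because $L$ is a rational function of $t=q^{-s}$ with no poles in $|t|>1$ \cite[Chapter 9]{Ro}, whose power series has coefficients in $E$ and is conjugated by $\tau$. Since $V_\rho\otimes\CC=\bigoplus_\tau\tau\circ\rho$, we get
\begin{equation}\label{eq:norm}
\Norm_{E/\Q}L(X,\rho,s)=L(X,V_\rho,s).
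\end{equation}

For a character $\chi$ of $H\le G$ of order $m$, we have the following identity in the rational representation ring of $G$:
\begin{equation}\label{eq:mobius}
\bigl[\Ind_H^G\Q(\chi)\bigr]=\sum_{e\mid m}\mu(e)\,\bigl[\Q[G/H_e]\bigr].
\end{equation}
Indeed, a generator of $H/\ker\chi$ has characteristic polynomial $\Phi_m(x)$ on $\Q(\chi)$ and $x^{m/e}-1$ on $\Q[H/H_e]$. The formula $\Phi_m(x)=\prod_{e\mid m}(x^{m/e}-1)^{\mu(e)}$ gives the identity over $H$, and we induce it to $G$.

\section{Algebraic $\K$-theory and the classical formulas}

This section collects the non-equivariant results that we quote.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Quillen \cite[Theorem 8]{Q1})} For $k\ge1$ we have $\K_{2k}(\F_q)=0$ and $\K_{2k-1}(\F_q)\cong\Z/(q^k-1)$. Extensions of finite fields induce injections on $\K$-groups.
\item[(b)] \textup{(Bass--Milnor--Serre, Borel, Soul\'e; see \cite[III.2.5, IV.1.18, V.6.8]{We})} Let $\Spec R$ be an intermediate cover in case \textup{(2)} or \textup{(3)}, with fraction field $F_1$. Then $\K_1(R)=R^\times$, and $\K_j(R)\to\K_j(F_1)$ is an isomorphism for odd $j\ge3$. If $F_1$ is a number field, then $\K_j(F_1)$ is torsion for even $j\ge2$.
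\item[(c)] \textup{(\cite[Theorem VI.6.8]{We})} In case \textup{(2)}, the inclusion of the field of constants into $F_1$ induces an isomorphism on $\K_j$ for odd $j\ge3$.
\end{enumerate}
\end{theorem}

To treat the three cases together, fix $k$ as in Theorem~\ref{thm:main}, with $k=2n$ in case (3). Define an integer $s$, a number $h(T)$ for a spectrum $T$, and a number $c(V)$ for a rational representation $V$ of $G$, by the following table.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\text{case}& s & h(T) & c(V)\\\hline
(1)& -k & \#\pi_{2k}T/\#\pi_{2k-1}T & (-1)^{\dim V^G}\\
(2)& 1-k & \#\pi_{2k-2}T/\#\pi_{2k-1}T & (-1)^{\dim[(\K_1(Y)\oplus\Z)\otimes V]^G}\\
(3)& 1-k & \#\pi_{2k-2}T/\#\pi_{2k-1}T & ((-1)^n\cdot2)^{r_1(F)\dim V}
\end{array}
\]
Any assertion about $h(T)$ includes the finiteness of the two groups involved. Both $h$ and $c$ take direct sums to products.

\begin{theorem}[Classical Quillen--Lichtenbaum Conjectures]\label{thm:QLC}
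For every subgroup $J\le G$,
\[
\zeta(Y/J,s)=c(\Q[G/J])\cdot h(\K(Y/J)).
\]
In case \textup{(3)} with $F'$ not abelian over $\Q$, this is asserted up to a power of $2$.
\end{theorem}

\begin{proof}
We translate the published statements into this notation. Case (1) is Theorem~\ref{thm:known}(a). Case (3) is \eqref{eq:classical} for the field $(F')^J$, which has $r_1(F)[G:J]$ real embeddings and is abelian if $F'$ is.

In case (2), let $\bar Z$ be the smooth completion of $Z=Y/J$, with field of constants $\F_Q$, and let $S=\bar Z\setminus Z$. Then
\[
\zeta(Z,1-k)=\frac{P(Q^{k-1})}{(1-Q^{k-1})(1-Q^k)}\prod_{x\in S}\bigl(1-\#\kappa(x)^{k-1}\bigr),
\]
where $P$ is the numerator of the zeta function of $\bar Z$. It has positive leading coefficient and all its roots in the open unit disc, so $P(Q^{k-1})>0$. By \cite[VI.6.7--6.11]{We}, this number is $\#\K_{2k-2}(\bar Z)$, and localization gives an exact sequence
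\[
0\to\K_{2k-2}(\bar Z)\to\K_{2k-2}(Z)\to\bigoplus_{x\in S}\K_{2k-3}(\kappa(x))\to\K_{2k-3}(\F_Q)\to0.
\]
(The last map is onto because $S$ is nonempty and transfers of finite fields are onto in positive degrees.) Also $\#\K_{2k-1}(Z)=Q^k-1$ by Theorem~\ref{thm:known}. Hence $\zeta(Z,1-k)=(-1)^{\#S}h(\K(Z))$. Finally, the unit theorem gives
\[
\#S=1+\operatorname{rank}\Ocal(Z)^\times=\dim\bigl[(\K_1(Y)\oplus\Z)\otimes\Q[G/J]\bigr]^G.\qedhere
\]
\end{proof}

\section{Pullback maps in algebraic $\K$-theory}

In this section $p$ is a prime, $C_p$ acts on an intermediate cover $Z$, and $f\colon Z\to W=Z/C_p$ is the quotient map. We need two properties of $f^*$.

\subsection{Descent after inverting the degree}

\begin{lemma}\label{lem:invert}
The map $f^*\colon\K_*(W)[1/p]\to\K_*(Z)[1/p]^{C_p}$ is an isomorphism.
\end{lemma}

\begin{proof}
For a $C_p$-Galois extension of fields, this follows from $f_*f^*=p$ and $f^*f_*=\sum_{g\in C_p}g$. That settles case (1).

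In the other cases $f$ is flat, so it induces a map of localization sequences \cite[\S7]{Q2}. The functor $(-)[1/p]^{C_p}$ is exact, and the claim holds for the fraction fields. By the five lemma, it remains to prove the claim for
\[
\K_*(\kappa(w))\longrightarrow\bigoplus_{f(z)=w}\K_*(\kappa(z)),\qquad w\in W\text{ closed}.
\]
If $w$ splits, this is the diagonal map into $p$ copies permuted by $C_p$. If $w$ is inert, we are in the case of fields. If $w$ ramifies, there is one point $z$, and $\kappa(z)=\kappa(w)$ has trivial action. The map is then multiplication by $p$, by the additivity theorem applied to the $\mathfrak m_z$-adic filtration of $\Ocal_{Z,z}/\mathfrak m_z^p$. The claim holds in all three cases.
\end{proof}

\subsection{Injectivity in odd degrees}

\begin{lemma}\label{lem:real}
Let $F_1$ be a totally real number field. For even $j$, the real embeddings induce an injection
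\[
\K_j(F_1;\Q/\Z)\longrightarrow\bigoplus_{F_1\to\R}\K_j(\R;\Q/\Z).
\]
\end{lemma}

\begin{proof}
For fields of characteristic zero there is a natural spectral sequence converging to $\K_*(-;\Q/\Z)$, whose $E_2$-page consists of the Galois cohomology groups $\HH^r(-,\Q/\Z(i))$ with $0\le r\le i$, in total degree $2i-r$ \cite[Theorem VI.4.2]{We}. Consider the maps
\[
\HH^r(F_1,\Q/\Z(i))\longrightarrow\bigoplus_{F_1\to\R}\HH^r(\R,\Q/\Z(i)).
\]
They are injective for $r=0$. They are surjective for $r=1$: the group $\HH^1(\R,\Q/\Z(i))$ is killed by $2$, so it is a quotient of $\HH^1(\R,\Z/2)=\R^\times/\R^{\times2}$, and elements of $F_1^\times$ can have any prescribed signs. They are bijective for $2\le r\le i$, by the theorems of Tate and Soul\'e; see \cite[Theorems 4.2, 4.5 and Proposition 4.6]{RW} and \cite[Th\'eor\`eme 5]{So}, and pass to the colimit over rings of $S$-integers.

So the map of $E_2$-pages is injective in even total degrees and surjective in odd total degrees. A chain map with this property induces a map on homology with the same property, so it persists to $E_\infty$. Each total degree contains finitely many terms, and the lemma follows.
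\end{proof}

\begin{lemma}\label{lem:odd}
The map $f^*\colon\K_j(W)\to\K_j(Z)$ is injective for odd $j$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:known} gives this at once in cases (1) and (2), and for $j=1$. In case (3) with $j\ge3$, it lets us replace $W$ and $Z$ by their fraction fields $F_1\subset F_2$. The kernel is torsion by Lemma~\ref{lem:invert}. Since $\K_{j+1}(F_i)$ is torsion, the torsion subgroup of $\K_j(F_i)$ is naturally $\K_{j+1}(F_i;\Q/\Z)$. Every real embedding of $F_1$ extends to a real embedding of $F_2$, so the injection of Lemma~\ref{lem:real} factors through $\K_{j+1}(F_1;\Q/\Z)\to\K_{j+1}(F_2;\Q/\Z)$. This map is therefore injective.
\end{proof}

\section{Equivariant Moore spectra and iterated cofibers}

\subsection{Cubes of pullback maps}
Let $d$ be squarefree and let $C_d$ act on an intermediate cover $Z$. The spectra $\K(Z/C_e)$ for $e\mid d$, with their pullback maps, form a cube with terminal vertex $\K(Z)$. Denote its total cofiber by
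\[
T_d(Z)=\tcof_{e\mid d}\K(Z/C_e).
\]
This is a connective spectrum, contravariantly functorial for $C_d$-equivariant maps of $Z$, and it receives a natural map from $T_1(Z)=\K(Z)$. A total cofiber can be computed one direction at a time. So if $p\nmid d$ is prime and $C_{dp}=C_d\times C_p$ acts on $Z$, there is a cofiber sequence
\begin{equation}\label{eq:cofiber}
T_d(Z/C_p)\longrightarrow T_d(Z)\longrightarrow T_{dp}(Z).
\end{equation}

\begin{lemma}\label{lem:cube}
Let $\K(Y)$ denote any genuine $G$-spectrum whose diagram of fixed points on the orbit category is $G/J\mapsto\K(Y/J)$, with the pullback maps. Let $\chi$ be a character of $H\le G$ of order $m$, and let $d$ be the product of the primes dividing $m$. Then
\[
\bigl(\K(Y)\otimes\Ind_H^G\M(\chi)\bigr)^G\simeq\tcof_{e\mid d}\K(Y/H_e)=T_d(Y/\ker\chi).
\]
\end{lemma}

\begin{proof}
The tensor product of fibers in \eqref{eq:moore} is the total fiber of the cube of projections between the spectra $\Sigma^\infty_+(C_m/C_e)=\Sigma^\infty_+(H/H_e)$, for $e\mid d$. Induction is exact and commutes with $\D$. So $\Ind_H^G\M(\chi)=\tcof_{e\mid d}\D\Sigma^\infty_+(G/H_e)$. Now use the equivalence $(\K(Y)\otimes\D\Sigma^\infty_+(G/J))^G\simeq\K(Y)^J$, which is natural in the orbit $G/J$.
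\end{proof}

\begin{remark}[Ramified covers]\label{rem:ramified}
For unramified covers, such a $G$-spectrum was constructed by Barwick \cite{Ba} and Merling \cite{Me}. For ramified covers, \cite[Construction 4.6]{EZ} takes the pushforwards as transfers, but these can violate the double coset formula on $\K_0$. For example, take $f(t)=t^2$ on $\mathbb P^1$ with $q$ odd, and remove an inert point of degree $2$ together with its preimage. Then $\operatorname{Pic}(Y)=\Z/4$, and $f^*f_*[\Ocal]=[\Ocal]+[\Ocal(-2)]\ne2[\Ocal]$.

This does not affect Theorem~\ref{thm:main}. The right side of Lemma~\ref{lem:cube} involves no transfers, and it is the spectrum whose homotopy groups the spectral sequence of \cite{EZ} computes. We take it as the definition of the left side in all cases. By the lemma, every genuine structure with the given restriction maps yields the same groups.
\end{remark}

\subsection{Homotopy groups of the iterated cofibers}

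\begin{proposition}\label{prop:key}
Let $d$ be squarefree, let $p\nmid d$ be prime, and let $C_{dp}$ act on an intermediate cover $Z$. Then $\pi_jT_d(Z/C_p)\to\pi_jT_d(Z)$ is injective for odd $j$.
\end{proposition}

\begin{proof}
The group $C_p$ acts on $T_d(Z)$ by functoriality. For all $d$, $p$ and $Z$ as in the statement, pullback is an isomorphism
\begin{equation}\label{eq:invp}
\pi_*T_d(Z/C_p)[1/p]\simto\pi_*T_d(Z)[1/p]^{C_p}.
\end{equation}
For $d=1$ this is Lemma~\ref{lem:invert}. The general case follows by induction on the number of prime factors of $d$, using \eqref{eq:cofiber}, the exactness of $(-)[1/p]^{C_p}$, and the five lemma.

For a prime $\ell$, let $u_\ell$ be the idempotent $1-\frac1\ell\sum_{g\in C_\ell}g$, and put $u_d=\prod_{\ell\mid d}u_\ell\in\Z[1/d][C_d]$. By \eqref{eq:cofiber} and \eqref{eq:invp}, the summand $u_p\cdot\pi_*T_d(Z)[1/p]$ maps isomorphically onto $\pi_*T_{dp}(Z)[1/p]$. Applying this to one prime factor after another, we see that $\K(Z)\to T_d(Z)$ induces an isomorphism
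\begin{equation}\label{eq:invd}
u_d\cdot\K_*(Z)[1/d]\simto\pi_*T_d(Z)[1/d],
\end{equation}
natural in the intermediate cover $Z$ with its $C_d$-action.

Let $A$ be the kernel of the map in the statement. By \eqref{eq:invp}, $A[1/p]=0$. By \eqref{eq:invd} for $Z/C_p$ and $Z$, the group $A[1/d]$ embeds in the kernel of $\K_j(Z/C_p)[1/d]\to\K_j(Z)[1/d]$, which is zero by Lemma~\ref{lem:odd}. Thus each element of $A$ is killed by a power of $p$ and by a power of $d$. Hence $A=0$.
\end{proof}

\begin{corollary}\label{cor:count}
Let $d$ be squarefree and let $C_d$ act on an intermediate cover $Z$. Then
\[
h(T_d(Z))=\prod_{e\mid d}h(\K(Z/C_e))^{\mu(e)}.
\]
In case \textup{(1)}, the odd homotopy groups of $T_d(Z)$ are cyclic, and the even ones vanish except for $\pi_0T_1(Z)=\Z$.
\end{corollary}

\begin{proof}
We use induction on the number of prime factors. For $d=1$ the claims, including finiteness, are contained in Theorems~\ref{thm:known}(a) and~\ref{thm:QLC}. To pass from $d$ to $dp$, write \eqref{eq:cofiber} as $T'\to T\to T''$. By Proposition~\ref{prop:key} in degrees $2i-1$ and $2i-3$, the sequence
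\[
0\to\pi_{2i-1}T'\to\pi_{2i-1}T\to\pi_{2i-1}T''\to\pi_{2i-2}T'\to\pi_{2i-2}T\to\pi_{2i-2}T''\to0
\]
is exact for every $i$.

In cases (2) and (3), take $i=k$. The four groups belonging to $T'$ and $T$ are finite, hence so are the other two, and $h(T'')=h(T)/h(T')$.

In case (1), the map $\pi_{2i-2}T'\to\pi_{2i-2}T$ is by induction either $0\to0$ or the identity of $\Z$. So $\pi_{2i-2}T''=0$ and $\pi_{2i-1}T''=\pi_{2i-1}T/\pi_{2i-1}T'$ for all $i$. The latter group is cyclic, and again $h(T'')=h(T)/h(T')$.

Since $\mu(ep)=-\mu(e)$ for $e\mid d$, this gives the formula for $dp$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Special values}
Let $\chi$ be a character of $H\le G$ of order $m$, and put $V=\Ind_H^G\Q(\chi)$. Then
\begin{align*}
h\Bigl(\bigl(\K(Y)\otimes\Ind_H^G\M(\chi)\bigr)^G\Bigr)
&=\prod_{e\mid m}h(\K(Y/H_e))^{\mu(e)}&&\text{Lemma~\ref{lem:cube} and Corollary~\ref{cor:count}}\\
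&=\prod_{e\mid m}\left(\frac{L(X,\Q[G/H_e],s)}{c(\Q[G/H_e])}\right)^{\mu(e)}&&\text{Theorem~\ref{thm:QLC}}\\
&=\frac{L(X,V,s)}{c(V)}&&\text{by \eqref{eq:mobius}.}
\end{align*}
Multiplying over the summands in \eqref{eq:rho} and applying \eqref{eq:norm}, we obtain
\[
\Norm_{E/\Q}L(X,\rho,s)=c(V_\rho)\cdot h\bigl((\K(Y)\otimes\M(\rho))^G\bigr).
\]
This is the formula of Theorem~\ref{thm:main} in each of the three cases. A power of $2$ can enter only through Theorem~\ref{thm:QLC}, in case (3) with $F'$ not abelian.

\subsection{Group structures over finite fields}
In case (1), let $\chi$ be a character of $G$ of order $m$. Then $\xi=\chi(\mathrm{Fr})$ is a primitive $m$-th root of unity, and $L(X,\chi,-k)^{-1}=1-\xi q^k$. By Lemma~\ref{lem:cube} and Corollary~\ref{cor:count}, the groups $\pi^G_j(\K(Y)\otimes\M(\chi))$ vanish for negative $j$, are as stated for even $j$, and are cyclic for $j=2k-1>0$. By the formula just proved, the order of this cyclic group is $|\Norm_{\Q(\chi)/\Q}(1-\xi q^k)|=\Phi_m(q^k)$. Finally, sending $x$ to $\xi^{-1}$ gives
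\[
\Z/\Phi_m(q^k)\cong\Z[x]/(\Phi_m(x),\,x-q^k)\cong\Z[\chi]/(1-\xi q^k).
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
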